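\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\newcommand{\hH}{\widehat H}
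\newcommand{\lis}{\triangleleft}

\begin{document}

\title{Absolute cohomology and the completion theorem for the K-theory of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the absolute cohomology of a smooth algebraic stack with affine stabilizers over a perfect field, defined by the $\gamma$-filtration on its higher K-theory, is its rational motivic cohomology. With integral coefficients, we prove the Atiyah--Segal completion theorem for all such stacks. Neither the resolution property nor a presentation as a quotient stack is assumed. Both results rest on an extension to smooth stacks of Segal's finiteness theorem for representation rings. This also shows that the mod $\ell$ cohomology ring of such a stack over an algebraically closed field is finitely generated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

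\section{\bf Introduction}

The rational motivic cohomology of a smooth variety can be defined either by the $\gamma$-filtration on higher K-theory or by algebraic cycles, and the two definitions agree \cite{Bl,Lev}. In this paper we prove the corresponding statement for algebraic stacks.

Joshua and Pelaez \cite{JP} construct $\lambda$-operations on the higher K-theory of smooth stacks. For stacks with the resolution property, they use these to define absolute cohomology. They compare it with equivariant higher Chow groups in some examples, and leave the general comparison for quotient stacks to future work. We establish the comparison for all smooth stacks with affine stabilizers, whether or not they are quotients. We need a few definitions to state it.

\begin{definition}\label{def.intro}
Let $k$ be a perfect field. A \emph{stack} will mean an algebraic stack of finite type over $k$ whose diagonal is quasi-compact and separated, as in \cite{LMB}. Let $\X$ be a smooth stack and $\cZ$ a closed substack.
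\begin{enumerate}[\rm (i)]
\item $K(\X)$ is the K-theory spectrum of perfect complexes, $K_{\cZ}(\X)$ is K-theory with supports in $\cZ$, and $K_n^{\cZ}(\X)=\pi_nK_{\cZ}(\X)$. The ideal of classes of rank zero is $I\subset K_0(\X)$. With $F^\bullet$ the $\gamma$-filtration (Definition \ref{def.gamma}), \emph{absolute cohomology} is
\[H^i_{\cZ,abs}(\X,\Q(j))=\operatorname{gr}^j_F\big(K^{\cZ}_{2j-i}(\X)\otimes\Q\big).\]
\item For a presheaf of spectra $E$ on smooth $k$-schemes, put $E^{\lis}(\X)=\lim_{T\to\X}E(T)$, the limit being taken over smooth $k$-schemes $T$. Let $E^\lis_{\cZ}(\X)$ be the fiber of $E^\lis(\X)\to E^\lis(\X-\cZ)$. This defines \emph{Borel K-theory} $K^\lis_{\cZ}(\X)$ and \emph{motivic cohomology} $H^i_{\cZ}(\X,\Q(j))$. For a quotient stack these are computed by the Borel construction \cite{KR}.
\item A \emph{diagonalizable point} of $\X$ is a representable morphism $x:BD_L\to\X$, where $L$ is a field extension of $k$ and $D$ is a diagonalizable group scheme of finite type. It induces a map $x^*:K_0(\X)\to R(D)$ to the representation ring. The augmentation ideal of $R(D)$ is $I(D)$.
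\end{enumerate}
\end{definition}

\begin{theorem}[Comparison theorem]\label{thm.comp}
Let $\X$ be a connected smooth stack with affine stabilizers, and let $\cZ$ be a closed substack.

{\rm (i)} For all $n\in\Z$ and $j\ge0$, the Chern character induces an isomorphism
\[\big(K_n^{\cZ}(\X)\otimes\Q\big)/F^j\ \cong\ \bigoplus_{0\le w<j}H^{2w-n}_{\cZ}(\X,\Q(w)).\]
In particular, $H^i_{\cZ,abs}(\X,\Q(j))\cong H^i_{\cZ}(\X,\Q(j))$ for all $i$ and $j$.

{\rm (ii)} A class lies in $\bigcap_jF^j$ if and only if it is killed by an element of $1+I\otimes\Q$.
\end{theorem}

The integral counterpart of this theorem is the following.

\begin{theorem}[Completion theorem]\label{thm.compl}
Let $\X$ be as in Theorem \ref{thm.comp}. There is a finite sequence $g$ of elements of $I$ such that, for every closed substack $\cZ$, the map $K_{\cZ}(\X)\to K^\lis_{\cZ}(\X)$ identifies its target with the derived completion of its source at $g$. The same holds for every finite sequence in $I$ that contains $g$. Thus
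\[K_{\cZ}(\X)^{\wedge}_I\simeq K^\lis_{\cZ}(\X).\]
\end{theorem}

Both theorems depend on the next one, which says that a smooth stack has enough perfect complexes to detect its stabilizers.

\begin{theorem}[Finiteness theorem]\label{thm.fin}
Let $\X$ be as in Theorem \ref{thm.comp}.

{\rm (i)} For every diagonalizable point $x:BD_L\to\X$, the ring $R(D)$ is a finite $K_0(\X)$-module, and the ideal generated by $x^*(I)$ has radical $I(D)$.

{\rm (ii)} The quotient of $K_0(\X)$ by its nilradical is a finitely generated ring. Its Krull dimension is $1+r$, where $r$ is the largest dimension of a torus in a geometric stabilizer.
\end{theorem}

\begin{remark}
Theorems \ref{thm.fin}, \ref{thm.compl} and \ref{thm.comp} are proved in this order, in sections 4, 5 and 6.
\end{remark}

The techniques are as follows. A stack with affine stabilizers is stratified by quotient stacks. Each stratum carries an action of its own representation ring, but these actions do not extend across strata. So the known theorems for quotient stacks cannot be glued, and indeed G-theory and perfect complexes on a singular stack can be far apart (Example \ref{eg.sing}). We use the action of $K_0(\X)$ in their place.

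To construct enough classes in $K_0(\X)$, we deform a diagonalizable point until its group has no invariants in the normal space of the stratum containing it. Sheaves pushed forward from that stratum then restrict to multiples of a nonzero Euler class. This gives Theorem \ref{thm.fin}, and Theorem \ref{thm.compl} follows by d\'evissage.

Theorem \ref{thm.comp} needs a further argument, since higher K-groups are not finitely generated modules and completion is not exact on them. We show that the Chern character of every class satisfies a difference equation with respect to the second Adams operation. This confines all of its components to one finitely generated module, where completion is exact.

We next compare these results with the literature. The topological models are the theorems of Atiyah--Segal \cite{AS}, Segal \cite{Se} and Quillen \cite{Q}. For quotient stacks, Edidin and Graham \cite{EG2} identify the completed rational Grothendieck group with equivariant Chow groups. Krishna \cite{Kri1} extends this to higher K-theory, and our Proposition \ref{prop.RR} is modeled on the form of his theorem. The integral statement fails for ordinary completion \cite{Kri2}. With derived completion it is proved for quotient stacks by Carlsson--Joshua \cite{CJ} and Tabuada--Van den Bergh \cite{TV}, and for certain singular quotients in characteristic zero by Elmanto--Kubrak--Sosnilo \cite{EKS}. Khan and Ravi \cite{KR} develop Borel theories for general stacks and prove Riemann--Roch for Borel K-theory. For Deligne--Mumford stacks, see \cite{To,KS,CDH}. The main features of the present results are these.

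$\bullet$ No vector bundles on $\X$ are needed. The theorems apply, for instance, to the finite type open substacks of the stack of prestable curves of genus zero, which are in general not quotient stacks \cite{Kre2}. We know of no earlier comparison of this kind for general Artin stacks that are not quotients.

$\bullet$ Theorem \ref{thm.comp} identifies each step of the $\gamma$-filtration, in every degree and with supports. No completion occurs in the resulting isomorphism of cohomology groups.

$\bullet$ The characteristic is arbitrary, and stabilizers need not be smooth or reductive. On the other hand, we work over a perfect field, whereas \cite{JP} allows a regular Noetherian base.

\medskip
We also obtain the following consequences. Part (i) is \cite[Theorem 1.5]{JP} with the resolution property replaced by affine stabilizers. Part (iv) was proved for quotient stacks by Illusie and Zheng \cite{IZ}.

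\begin{corollary}\label{cor.main}
Let $\X$ be as in Theorem \ref{thm.comp}.
\begin{enumerate}[\rm (i)]
\item For closed substacks $\cZ'\subseteq\cZ$ there is a long exact sequence
\[\cdots\to H^i_{\cZ',abs}(\X,\Q(j))\to H^i_{\cZ,abs}(\X,\Q(j))\to H^i_{\cZ-\cZ',abs}(\X-\cZ',\Q(j))\to\cdots.\]
\item If $\X=[X/G]$, with $X$ a smooth scheme and $G$ a linear algebraic group, then $H^i_{abs}(\X,\Q(j))\cong \mathrm{CH}^j_G(X,2j-i)\otimes\Q$.
\item The rational Chow ring $\bigoplus_jH^{2j}(\X,\Q(j))$ is generated in bounded degree.
\item If $k$ is algebraically closed and $\ell$ is a prime invertible in $k$, then $H^*_{et}(\X,\F_\ell)$ is a finitely generated algebra. It is a finite module over the subalgebra generated by finitely many Chern classes of elements of $K_0(\X)$.
\end{enumerate}
\end{corollary}

The paper is arranged as follows. Section 2 reviews the cohomology theories and the $\lambda$-operations. Section 3 contains the d\'evissage used throughout. Sections 4 to 6 prove the three theorems. Section 7 proves Corollary \ref{cor.main} and gives examples concerning the hypotheses.

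\medskip
{\bf Summary of notation.} From section 2 on, all stacks have affine stabilizers, except in Example \ref{eg.ell}. A \emph{pair} $(\Y,\cZ)$ consists of a smooth stack and a closed substack. We write
\[M_n(\Y,\cZ)=K_n^{\cZ}(\Y)\otimes\Q,\quad H_n(\Y,\cZ)=\bigoplus_{j\ge0}H_{\cZ}^{2j-n}(\Y,\Q(j)),\quad \hH_n(\Y,\cZ)=\prod_{j\ge0}H_{\cZ}^{2j-n}(\Y,\Q(j)),\]
and omit $\cZ$ when $\cZ=\Y$. The $j$-th factor has \emph{weight} $j$. The component of $h$ of weight $j$ is $h_j$, and $\Fil^j$ is the product of the factors of weight at least $j$. Finally, $C(\Y)=H_0(\Y)$ is the rational Chow ring.

\section{\bf K-theory and motivic cohomology of algebraic stacks: a quick review}

On a smooth stack, the perfect complexes are the bounded complexes with coherent cohomology. Hence $K_{\cZ}(\Y)$ is the G-theory of $\cZ$; see \cite[section 2]{JP} and \cite{Kh}. In particular, it is connective, and $K_0(\Y)\to K_0(\Y-\cZ)$ is surjective.

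There is a natural map of ring spectra $K(\Y)\to K^\lis(\Y)$, which is an equivalence for schemes. Composing with the motivic Chern character \cite{Ri,CD} gives
\[\ch:M_n(\Y,\cZ)\to\hH_n(\Y,\cZ).\]
This map is multiplicative and commutes with pull-backs and boundary maps. It is an isomorphism for smooth schemes.

We use the following standard properties, where $E$ denotes $K$, $K^\lis$ or motivic cohomology. For $K$ they are the usual theorems of G-theory \cite{Kh}. For the other two theories they follow from the case of schemes, because the limit in Definition \ref{def.intro}(ii) may be taken over smooth morphisms $T\to\Y$ with $T$ affine \cite{KR}.

\begin{enumerate}[\rm (P1)]
\item \emph{Localization.} For $\cZ'\subseteq\cZ$ there is a fiber sequence $E_{\cZ'}(\Y)\to E_{\cZ}(\Y)\to E_{\cZ-\cZ'}(\Y-\cZ')$.

\item \emph{Homotopy invariance} holds for torsors under vector bundles, and so does the \emph{projective bundle formula}.

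\item \emph{Purity.} Let $\cZ$ be smooth with normal bundle $N$, and let $\mathcal D$ be the deformation to the normal bundle. The restriction maps $E_{\cZ}(\Y)\leftarrow E_{\cZ\times\mathbb A^1}(\mathcal D)\to E_{\cZ}(N)$ are equivalences, and $E_{\cZ}(N)$ is free of rank one over $E(\cZ)$ on the Thom class. The resulting identification of $E_{\cZ}(\Y)$ with $E(\cZ)$ is $E(\Y)$-linear and is compatible with $K\to K^\lis$. In motivic cohomology it shifts weights by the codimension. It turns $\ch$ into $\tau(N)\cdot\ch$, where $\tau(N)$ is an invertible power series in the Chern classes of $N$.

\item \emph{Splitting.} Let $T\subset\GL_m$ be the diagonal torus. The map $[Y/T]\to[Y/\GL_m]$ is a composite of projective bundles and torsors under vector bundles. So $E([Y/T])$ is a direct sum of $m!$ copies of $E([Y/\GL_m])$, indexed by a basis of monomials. It follows that $M_n([Y/\GL_m])$ and $H_n([Y/\GL_m])$ are the invariants of the symmetric group in $M_n([Y/T])$ and $H_n([Y/T])$.

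\item Let $U$ be a connected smooth affine scheme. Let $D$ be diagonalizable with character group $\Lambda$, so that $R(D)=\Z[\Lambda]$, and put $S(D)=\Sym(\Lambda\otimes\Q)$. Then
\[K_n(U\times BD)=K_n(U)\otimes R(D),\qquad H_n(U\times BD)=H_n(U)\otimes S(D),\]
and $\ch(\chi)=\exp c_1(\chi)$ for $\chi\in\Lambda$. Thus $\ch$ identifies the $I(D)$-adic completion of $R(D)\otimes\Q$ with $\widehat S(D)=\prod_jS(D)_j$. Each $H_n(U)$ has only finitely many weights, and the classes of rank zero in $K_0(U)$ form a nilpotent ideal.
\end{enumerate}

We next recall the operations. The derived exterior powers are polynomial functors on perfect complexes, and they commute with pull-back. By \cite[Theorem 1.1]{BGMN}, the K-theory space is functorial in polynomial functors. We therefore obtain pointed maps
\[\lambda^i:\Omega^\infty K(\Y)\to\Omega^\infty K(\Y),\qquad i\ge1,\]
which are natural in $\Y$, and hence operations on all the groups $K_n^{\cZ}(\Y)$. We use only that these maps are natural and pointed, and that they give the usual operations on $K_0$ of smooth affine schemes. So our results hold for any construction with these properties. The $\lambda$-ring identities on $K_n^{\cZ}(\Y)$ are not needed.

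Give $K_n^{\cZ}(\Y)$ and $\hH_n(\Y,\cZ)$ their usual product if $n=0$, and the zero product if $n>0$. On $\hH_n(\Y,\cZ)$, let $\psi^r$ be multiplication by $r^j$ in weight $j$. Define $\lambda^i$ on this group by
\[1+\sum_{i\ge1}\lambda^i(h)t^i=\exp\Big(\sum_{r\ge1}(-1)^{r-1}\psi^r(h)\,t^r/r\Big).\]

\begin{proposition}\label{prop.lambda}
For $m\in K_n^{\cZ}(\Y)$ one has $\ch(\lambda^im)=\lambda^i\ch(m)$. In particular, $\ch(m^2-2\lambda^2m)=\psi^2\ch(m)$.
\end{proposition}

\begin{proof}
On smooth schemes, both sides come from pointed maps of presheaves from $\Omega^\infty K$ to a product of motivic Eilenberg--MacLane spaces. By Riou's theorem \cite[section 6.2]{Ri}, such a map is determined up to homotopy by the natural transformation $K_0\to\prod_j\mathrm{CH}^j\otimes\Q$ that it induces. The two transformations agree on affine schemes, hence on all smooth schemes by Jouanolou's device. As the target is an infinite loop space, the homotopy may be chosen pointed.

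Now evaluate on the $n$-th suspension of the pointed presheaf $\Y/(\Y-\cZ)$. Products vanish there if $n>0$. The claim follows because $\Omega^\infty K(\Y)\to\Omega^\infty K^\lis(\Y)$ commutes with $\lambda^i$.
\end{proof}

Put $\gamma^i=\sum_{l=1}^i\binom{i-1}{l-1}\lambda^l$ for $i\ge1$. For $h\in\Fil^1$ one has
\begin{equation}\label{eq.gamma}
1+\sum_{i\ge1}\gamma^i(h)t^i=\exp\Big(\sum_{w\ge1}p_w(t)h_w\Big),\qquad p_1=t,\quad p_{w+1}=t(1-t)p_w'.
\end{equation}
The polynomial $p_w$ has degree $w$ and leading coefficient $(-1)^{w-1}(w-1)!$.

\begin{definition}[{Compare \cite[section 7]{JP}}]\label{def.gamma}
Let $\X$ be connected and smooth. Put $F^0=M_n(\X,\cZ)$. For $j\ge1$, let $F^j$ be the $\Q$-span of the products
\[\gamma^{i_1}(a_1)\cdots\gamma^{i_r}(a_r)\,\gamma^i(m),\qquad r\ge0,\quad i_1+\dots+i_r+i\ge j.\]
Here $a_1,\dots,a_r\in I$ and $m\in K_n^{\cZ}(\X)$, and $m$ has rank zero if $n=0$.
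\end{definition}

Clearly $F^j$ is a $K_0(\X)$-submodule containing $I^jM_n(\X,\cZ)$. By Proposition \ref{prop.lambda} and \eqref{eq.gamma}, we have $\ch(F^j)\subseteq\Fil^j$.

\section{\bf D\'evissage and nilpotence}

Fix a connected smooth stack $\X$. A \emph{stack over $\X$} will mean a smooth stack with a representable morphism to $\X$. It is \emph{basic} if it has the form $U\times BD$ as in (P5). The following reduction combines Kresch's stratification \cite{Kre1} with Thomason's generic slice argument \cite{Th}.

\begin{lemma}\label{lem.dev}
Let $\mathcal C$ be a class of stacks over $\X$ with the following properties.
\begin{enumerate}[\rm (D1)]
\item Basic stacks belong to $\mathcal C$.
\item If $\cZ\subseteq\Y$ is smooth and closed, and $\cZ$ and $\Y-\cZ$ belong to $\mathcal C$, then so does $\Y$.
\item If $[Y/\GL_m]$ is a stack over $\X$ and $[Y/T]$ belongs to $\mathcal C$, then so does $[Y/\GL_m]$.
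\end{enumerate}
Then $\mathcal C$ contains every nonempty stack over $\X$.
\end{lemma}

\begin{proof}
A reduced stack with affine stabilizers has a dense open substack of the form $[Y/\GL_m]$ with $Y$ quasi-affine \cite[Proposition 2.6]{HR1}. Since $k$ is perfect, we may shrink it so that $Y$ is smooth. By Noetherian induction, $\Y$ has a finite filtration by open substacks whose successive reduced differences have this form. It suffices to show that each $[Y/T]$ has such a filtration with basic differences.

Let $Y'$ be a $T$-stable, integral, locally closed subscheme of $Y$. It is quasi-affine, so there is a nonzero homogeneous function on $Y'$ whose nonvanishing locus is affine and smooth. Invert also a finite set of nonzero homogeneous generators of the coordinate ring of this locus. The resulting ring has a unit in each degree that occurs, and these degrees form a subgroup $\Lambda'$ of the character group of $T$. Choose homogeneous units whose degrees are a basis of $\Lambda'$. They identify the ring with $\mathcal O(U)\otimes k[\Lambda']$, where $\mathcal O(U)$ is its part of degree zero.

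So $[Y'/T]$ has an open substack $U\times BD$, where $D\subseteq T$ is the common kernel of the characters in $\Lambda'$. Noetherian induction finishes the proof.
\end{proof}

\begin{lemma}\label{lem.nil}
Let $\Y$ be a smooth stack. There are finitely many diagonalizable points $x_i:B(D_i)_{L_i}\to\Y$, with $L_i/k$ finite, that have the following properties.
\begin{enumerate}[\rm (i)]
\item The kernels of $K_0(\Y)\to\prod_iR(D_i)$ and of $C(\Y)\to\prod_iS(D_i)$ consist of nilpotent elements.
\item For every diagonalizable point $x:BD_L\to\Y$, there are an index $i$ and an embedding $D\subseteq D_i$ such that $x^*$ is $x_i^*$ followed by the restriction $R(D_i)\to R(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof of Lemma \ref{lem.dev} produces finitely many basic stacks $U_i\times BD_i$ over $\Y$. Let $x_i$ be given by a closed point of $U_i$.

An element $a$ killed by all the $x_i^*$ is nilpotent on each $U_i\times BD_i$, by (P5). Nilpotence passes from $[Y/T]$ to $[Y/\GL_m]$, by (P4). Suppose that $a$ is nilpotent on a smooth closed substack $\cZ$ and on its complement. Then a power of $a$ comes from a class with supports in $\cZ$. By (P3), a further power of $a$ kills that class. This proves (i).

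The stack $BD_L$ is reduced and has one point, so $x$ factors through one stratum $[Y/\GL_m]$. Every vector bundle on $BD_L$ is a sum of line bundles, so $x$ lifts to $[Y/T]$. The lift factors through some $U_i\times BD_i$. The induced homomorphism $D\to D_i$ is injective because $x$ is representable. Now (ii) follows from (P5).
\end{proof}

\section{\bf Enough perfect complexes: Proof of Theorem \ref{thm.fin}}

Let $x:BD_L\to\X$ be a diagonalizable point, and let $\cZ_x$ be the reduced closure of its image. Choose an open substack $\X^\circ\subseteq\X$ such that $\cZ_x^\circ=\cZ_x\cap\X^\circ$ is nonempty, smooth, and of the form $[Y/\GL_m]$ with $Y$ a scheme. Then $x$ factors through $\cZ_x^\circ$. The normal bundle of $\cZ_x^\circ$ in $\X^\circ$ pulls back to a representation $N_x$ of $D$.

\begin{lemma}\label{lem.gen}
There is a diagonalizable point $y:BD_{L'}\to\X$, with the same group $D$, such that $y^*=x^*$ and $N_y^D=0$.
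\end{lemma}

\begin{proof}
Suppose that $N_x^D\ne0$. We construct $y$ with $y^*=x^*$ and $\cZ_y\supsetneq\cZ_x$. This suffices, since the codimension can drop only finitely often.

Put $\mathcal T=BD\times\Spec L[[s]]$ and $\mathcal T_q=BD\times\Spec L[s]/(s^{q+1})$. The tangent complex $\mathbb T_{\X}$ has Tor-amplitude $[-1,0]$, and $D$ is linearly reductive. Hence $H^1(BD_L,x^*\mathbb T_{\X})=0$. By \cite[Theorem 1.5]{Ol}, this group contains the obstruction to extending a deformation of $x$ from $\mathcal T_q$ to $\mathcal T_{q+1}$. The deformations to $\mathcal T_1$ are classified by $H^0(BD_L,x^*\mathbb T_{\X})$.

Since $\cZ^\circ_x$ is smooth, the same vanishing holds for its tangent complex. Thus $H^0(BD_L,x^*\mathbb T_{\X})\to N_x^D$ is surjective. Choose a first order deformation with nonzero image in $N_x^D$. It does not factor through $\cZ_x$. Extend it to compatible morphisms $\mathcal T_q\to\X$ for all $q$.

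These morphisms come from a morphism $\tilde x:\mathcal T\to\X$. To see this, note that coherent sheaves on $\mathcal T$ are finitely generated $L[[s]]$-modules graded by the characters of $D$. So $\operatorname{Coh}(\mathcal T)=\lim_q\operatorname{Coh}(\mathcal T_q)$. By Tannaka duality \cite[Theorem 1.1]{HR2}, morphisms from an excellent stack to a Noetherian stack with affine stabilizers correspond to right exact tensor functors on coherent sheaves. This gives $\tilde x$.

Let $y$ be the restriction of $\tilde x$ to $BD_{L((s))}$. We check that $y$ is representable. The kernel of the homomorphism on stabilizers is a subgroup scheme of $D_{L[[s]]}$ with trivial closed fiber. It is closed, because the diagonal of $\X$ is separated. For each $q\ge1$, its $q$-torsion subgroup is finite over $L[[s]]$, and is therefore trivial by Nakayama's lemma. A nontrivial subgroup of a diagonalizable group has nontrivial torsion. So the generic fiber of the kernel is trivial.

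Since $K_0(\mathcal T)=R(D)$, we have $y^*=x^*$. The image of $x$ is a specialization of the image of $y$. If $y$ factored through $\cZ_x$, then so would $\tilde x$, contrary to our choice. Hence $\cZ_y\supsetneq\cZ_x$.
\end{proof}

\begin{lemma}\label{lem.euler}
Assume that $N_x^D=0$. Let $\chi_1,\dots,\chi_c$ be the weights of $N_x^\vee$, and put $e=\prod_i(1-\chi_i)\in R(D)$. For each vector bundle $W$ on $\cZ_x^\circ$ there is a class $a_W\in K_0(\X)$ with $x^*a_W=e\cdot x^*[W]$. If $c>0$, then $a_W\in I$.
\end{lemma}

\begin{proof}
Let $\iota:\cZ_x^\circ\to\X^\circ$ be the inclusion and $N$ its normal bundle. Since $\X^\circ$ is smooth, $\iota_*W$ is a perfect complex. Lift its class to $a_W\in K_0(\X)$. The homology sheaves of $L\iota^*\iota_*W$ are the vector bundles $\Lambda^jN^\vee\otimes W$, which gives the formula. If $c>0$, then $\iota_*W$ has rank zero.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm.fin}.}
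We first prove that $R(D)$ is finite over $\Sigma=x^*K_0(\X)$. By Noetherian induction on $D$, we may assume this for the restrictions of $x$ to all proper subgroups. By Lemma \ref{lem.gen}, we may assume that $N_x^D=0$.

Let $V$ be the tautological bundle on $\cZ_x^\circ=[Y/\GL_m]$. Since $x$ is representable, $x^*V$ is a faithful representation of $D$. Let $\Sigma'\subseteq R(D)$ be the $\Sigma$-algebra generated by the exterior powers of $x^*V$ and of its dual. The weights of $x^*V$ and their inverses generate $R(D)$, and they are roots of monic polynomials over $\Sigma'$. So $R(D)$ is integral over $\Sigma'$.

Lemma \ref{lem.euler} gives $e\Sigma'\subseteq\Sigma$, and in particular $e\in\Sigma$. Let $u\in R(D)$ satisfy a monic equation of degree $d$ over $\Sigma'$. Multiplying this equation by $e^d$ gives a monic equation for $eu$ over $\Sigma$. Thus every element of $eR(D)$ is integral over $\Sigma$.

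Each $\chi_i$ is nontrivial. So $R(D)/(1-\chi_i)=R(\ker\chi_i)$ is finite over $\Sigma$, by induction. It follows that $R(D)/(e)$ is finite over $\Sigma$. Hence each $u\in R(D)$ satisfies $P(u)\in eR(D)$ for some monic $P\in\Sigma[t]$, and so $u$ is integral over $\Sigma$. As $R(D)$ is a finitely generated ring, it is finite over $\Sigma$.

We turn to the radical. The ideal $I(D)$ is prime and contains $x^*(I)$. Let $\rho:R(D)\to F$ be a homomorphism to a field with $\rho(I(D))\neq0$. We must find $a\in I$ with $\rho(x^*a)\ne0$. Replace $D$ by the subgroup with character group $\rho(\Lambda)\subseteq F^\times$. Then $D\ne1$, and $\rho(\chi)\ne1$ for every nontrivial character $\chi$. After this replacement, apply Lemma \ref{lem.gen} again to arrange that $N_x^D=0$.

If $c>0$, take $a=a_{\mathcal O}$, for which $\rho(x^*a)=\prod_i(1-\rho(\chi_i))\ne0$. If $c=0$, then $\cZ_x=\X$, and the classes $a_{\Lambda^jV}-\binom mj$ lie in $I$. Suppose that $\rho x^*$ killed all of them. Then $\prod_\chi(t-\rho(\chi))=(t-1)^m$, where $\chi$ runs over the weights of $x^*V$. So $D$ would act trivially on a faithful representation, which is impossible. This proves (i).

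The rings $R(D_i)$ are reduced. By Lemma \ref{lem.nil}(i), the reduced quotient of $K_0(\X)$ therefore embeds in $\prod_iR(D_i)$. By part (i) this extension is finite. The Artin--Tate lemma shows that the reduced quotient is finitely generated, and its dimension is $1+\max_i\dim D_i$. By Lemma \ref{lem.nil}(ii), this maximum equals $r$. This proves (ii). \qed

\begin{definition}\label{def.adm}
A sequence $g=(g_1,\dots,g_d)$ in $I$ is \emph{admissible} if the following holds for every diagonalizable point $x:BD_L\to\X$. The ring $R(D)$ is finite over $\Z[g_1,\dots,g_d]$, and the ideal generated by the $x^*g_l$ has radical $I(D)$.
\end{definition}

Admissible sequences exist. By Theorem \ref{thm.fin}(i), finitely many elements of $I$ suffice for each of the points $x_i$ of Lemma \ref{lem.nil}. By part (ii) of that lemma, these elements work for all $x$. A finite sequence in $I$ that contains an admissible one is again admissible.

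\section{\bf The completion theorem: Proof of Theorem \ref{thm.compl}}

For a $K(\X)$-module $E$ and a finite sequence $a$ in $K_0(\X)$, let $E/a$ be the iterated cofiber of multiplication by the $a_l$. The derived completion of $E$ at $a$ is $\lim_qE/(a_1^q,a_2^q,\dots)$. Complete modules are closed under limits. A map to a complete module is the completion if and only if its cofiber $E$ satisfies $E/a\simeq0$; see \cite[section 7.3]{Lu}.

Fix an admissible sequence $g$. For a smooth affine scheme $T$ over $\X$, each $g_l$ is nilpotent in $K_0(T)$. So every $K(T)$-module is complete at $g$. Hence $K^\lis_{\cZ}(\X)$, which is a limit of such modules, is complete. Let $Q_{\cZ}(\Y)$ be the cofiber of $K_{\cZ}(\Y)\to K^\lis_{\cZ}(\Y)$. It remains to show that $Q_{\cZ}(\X)/g\simeq0$.

We apply Lemma \ref{lem.dev} to the class of stacks $\Y$ over $\X$ with $Q(\Y)/g\simeq0$. Condition (D2) follows from (P1) and (P3), and (D3) follows from (P4).

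For (D1), let $\Y=U\times BD$. Choose generators $t_1,\dots,t_s$ of the character group of $D$, and view them as line bundles on $\Y$. If $\mathcal L^\times$ is the complement of the zero section in a line bundle $\mathcal L$, then (P1)--(P3) give
\[Q(\mathcal L^\times)\simeq Q(\Y)/(1-\mathcal L^{-1}).\]
The fiber product of the $t_i^\times$ over $\Y$ is the smooth scheme $U\times(\mathbb G_m^s/D)$, on which $Q$ vanishes. Therefore $Q(\Y)/b\simeq0$, where $b_i=1-t_i^{-1}$.

By (P5) and admissibility, each $b_i$ lies in the radical of the ideal of $K_0(\Y)$ generated by $g$. So each $b_i$ acts nilpotently on the homotopy groups of $E=Q(\Y)/g$. Suppose that $E\not\simeq0$. A nilpotent endomorphism of a nonzero graded group is not invertible, so $E/b_1\not\simeq0$. The remaining $b_i$ still act nilpotently on $\pi_*(E/b_1)$. Continuing in this way gives $E/b\not\simeq0$. But $E/b\simeq(Q(\Y)/b)/g\simeq0$. This contradiction proves (D1).

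So $Q(\Y)/g\simeq0$ for every $\Y$ over $\X$. Stratify $\cZ$ by smooth substacks. Then (P1) and (P3) give $Q_{\cZ}(\X)/g\simeq0$. \qed

\section{\bf The $\gamma$-filtration: Proof of Theorem \ref{thm.comp}}

Fix an admissible sequence $g$. Let $A=\Q[g_1,\dots,g_d]$ be the polynomial ring on these symbols, let $J=(g_1,\dots,g_d)$, and let $\hA$ be the $J$-adic completion of $A$. Let $(\Y,\cZ)$ be a pair with $\Y$ over $\X$. Then $A$ acts on $M_n(\Y,\cZ)$. Since $\ch(J)\subseteq\Fil^1$, the ring $\hA$ acts on $\hH_n(\Y,\cZ)$ through $\ch$.

\begin{definition}
Let $B(\Y)\subseteq C(\Y)$ be the graded $\Q$-subalgebra generated by all the classes $\ch_j(g_l)$. An element of $\hH_n(\Y,\cZ)$ is \emph{finite} if all of its components lie in one finitely generated $B(\Y)$-submodule of $H_n(\Y,\cZ)$. The finite elements form an $\hA$-submodule $\hH^f_n(\Y,\cZ)$. We consider two conditions.
\begin{enumerate}
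\item[(B)] The algebra $B(\Y)$ is finitely generated.
\item[(RR)] For all $n$, the map $\ch:M_n(\Y,\cZ)\otimes_A\hA\to\hH_n(\Y,\cZ)$ is injective with image $\hH^f_n(\Y,\cZ)$.
\end{enumerate}
We say that $\Y$ satisfies (RR) if the pair $(\Y,\Y)$ does.
\end{definition}

\begin{proposition}\label{prop.RR}
Every stack $\Y$ over $\X$ satisfies {\rm (B)}, and every pair $(\Y,\cZ)$ satisfies {\rm (RR)}.
\end{proposition}

The proof takes five lemmas. We write $B=B(\Y)$ and $\hB=\prod_jB_j$. The ideal of $\hB$ formed by the elements of positive weight is $\hB_+$.

\begin{lemma}\label{lem.int}
{\rm (i)} $C(\Y)$ is integral over $B$.

{\rm (ii)} If $\Y$ satisfies {\rm (B)}, then $\hB$ is finite over $\hA$, and $\hH_n^f(\Y,\cZ)=H_n(\Y,\cZ)\otimes_B\hB$. In particular, the groups $\hH^f_n$ have long exact localization sequences.
\end{lemma}

\begin{proof}
Take the points $x_i$ of Lemma \ref{lem.nil} for $\Y$. By admissibility, $R(D_i)\otimes\Q$ is finite over $A$, with only one prime above $J$. So $(R(D_i)\otimes\Q)\otimes_A\hA=\widehat S(D_i)$, and this ring is finite over $\hA$. The components of the $\ch(g_l)$ therefore generate an ideal of finite codimension in $S(D_i)$. By the graded Nakayama lemma, $S(D_i)$ is finite over $B$. Now (i) follows from Lemma \ref{lem.nil}(i).

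If $B$ is Noetherian, the kernel $\mathfrak n$ of $B\to\prod_iS(D_i)$ is nilpotent. The ring $\hB/\mathfrak n\hB$ embeds in $\prod_i\widehat S(D_i)$, so it is finite over $\hA$. Hence so is $\hB$. Moreover, $\hB$ is flat over $B$, and $N\otimes_B\hB=\prod_jN_j$ for a finitely generated graded $B$-module $N$. The last assertions follow on writing $H_n(\Y,\cZ)$ as the union of its finitely generated graded submodules.
\end{proof}

\begin{lemma}\label{lem.basic}
A basic stack $\Y=U\times BD$ satisfies {\rm (B)} and {\rm (RR)}.
\end{lemma}

\begin{proof}
Identify $M_n(U)$ with $H_n(U)$ by $\ch$. The ideal of positive weight in $C(U)$ is nilpotent. So there is a finite dimensional graded subalgebra $V\subseteq C(U)$ such that all the $g_l$ restrict into $V\otimes R(D)$.

Modulo the nilpotent ideal of positive weight in $V$, the map $A\to V\otimes R(D)$ is restriction to a diagonalizable point. Hence $V\otimes R(D)$ is finite over $A$, with one prime above $J$. Its tensor product with $\hA$ is therefore $V\otimes\widehat S(D)$. It follows that
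\[M_n(\Y)\otimes_A\hA=H_n(U)\otimes\widehat S(D)\subseteq\hH_n(\Y).\]
This subgroup consists of the power series whose coefficients span a finite dimensional subspace of $H_n(U)$.

We have $B\subseteq V\otimes S(D)$. As in Lemma \ref{lem.int}, finitely many of the $\ch_j(g_l)$ generate an ideal of finite codimension in $V\otimes S(D)$. So $V\otimes S(D)$ is finite over a finitely generated subalgebra of $B$. This gives (B). It also shows that an element is finite exactly when its components lie in a finitely generated $V\otimes S(D)$-module. These elements are the power series just described.
\end{proof}

\begin{lemma}\label{lem.pur}
Let $\cZ\subseteq\Y$ be smooth and closed. If $\cZ$ satisfies {\rm (RR)}, then so does $(\Y,\cZ)$.
\end{lemma}

\begin{proof}
We may treat the connected components of $\cZ$ separately. Under (P3), the ring $B(\Y)$ acts on $H_n(\Y,\cZ)\cong H_n(\cZ)$ through its quotient $B(\cZ)$, and $\ch$ becomes $\tau(N)\cdot\ch$. The components of $\tau(N)^{\pm1}$ lie in the $B(\cZ)$-algebra generated by the Chern classes of $N$. By Lemma \ref{lem.int}(i), this algebra is a finite $B(\cZ)$-module. So multiplication by $\tau(N)$ is an automorphism of $\hH_n^f(\cZ)$.
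\end{proof}

The next lemma is the key step. It does not assume (B) for $\Y$.

\begin{lemma}\label{lem.diff}
Let $\cZ'\subseteq\cZ\subseteq\Y$ be closed. Assume that $\Y-\cZ'$ satisfies {\rm (B)}, and that the pairs $(\Y,\cZ')$ and $(\Y-\cZ',\cZ-\cZ')$ satisfy {\rm (RR)}. Let $m\in K_n^{\cZ}(\Y)$ and $h=\ch(m)$. Then there is an element $y'\in\hH^f_n(\Y,\cZ')$, with image $y\in\hH_n(\Y,\cZ)$, such that
\begin{equation}\label{eq.rec}
h_j\in\Q\,y_j+\sum_{i<j}B_{j-i}\,h_i\qquad\text{for all sufficiently large }j.
\end{equation}
In particular, $h$ is finite. If $\Y$ also satisfies {\rm (B)}, then $(\Y,\cZ)$ satisfies {\rm (RR)}.
\end{lemma}

\begin{proof}
Put $m_0=m$ and $m_{i+1}=m_i^2-2\lambda^2m_i$. By Proposition \ref{prop.lambda}, $\ch(m_i)=\psi^{2^i}h$. We use a bar for restriction to $\Y-\cZ'$, and write $\bar M=M_n(\Y-\cZ',\cZ-\cZ')$.

The element $\bar h$ is finite, by (RR). Its components generate a finitely generated graded $B(\Y-\cZ')$-module $N$, and all the $\psi^{2^i}\bar h$ lie in $\prod_jN_j$. By Lemma \ref{lem.int}(ii), this product is a finitely generated $\hA$-module. So for some $r$, the element $\psi^{2^r}\bar h$ is an $\hA$-linear combination of the $\psi^{2^i}\bar h$ with $i<r$.

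By the injectivity in (RR), $\bar m_r$ vanishes in $(\bar M/\sum_{i<r}A\bar m_i)\otimes_A\hA$. Since $\hA$ is faithfully flat over the local ring $A_J$, there are $s\in1+J$ and $a_i\in A$ with $s\bar m_r=\sum_{i<r}a_i\bar m_i$. By (P1), the element $sm_r-\sum_{i<r}a_im_i$ comes from some $m'\in M_n(\Y,\cZ')$. Put $y'=\ch(m')$, which is finite by (RR). We obtain the difference equation
\[\ch(s)\,\psi^{2^r}h-\sum_{i<r}\ch(a_i)\,\psi^{2^i}h=y.\]

Take components of weight $j$. This gives
\[P(2^j)\,h_j\in y_j+\sum_{i<j}B_{j-i}h_i,\qquad\text{where } P(t)=t^r-\sum_{i<r}a_i(0)t^i.\]
The polynomial $P$ is monic, so $P(2^j)\ne0$ for large $j$. This proves \eqref{eq.rec}. By induction on $j$, every $h_j$ lies in the $B$-module generated by finitely many of the $h_i$ and by the components of $y$. So $h$ is finite.

Thus $\ch$ maps $M_n(\Y,\cZ)\otimes_A\hA$ into $\hH_n^f(\Y,\cZ)$. Suppose that $\Y$ satisfies (B). Both sides then have long exact localization sequences, by flatness of $\hA$ and Lemma \ref{lem.int}(ii). The five lemma gives (RR).
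\end{proof}

\begin{lemma}\label{lem.boot}
Let $\cZ'\subseteq\Y$ be smooth and closed. If $\cZ'$ and $\Y-\cZ'$ satisfy {\rm (B)} and {\rm (RR)}, then so does $\Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.pur}, the pair $(\Y,\cZ')$ satisfies (RR). So Lemma \ref{lem.diff} applies with $\cZ=\Y$, and it remains to prove (B).

Apply that lemma to each $m=g_l$, and note that $h_0=0$. The ring $B$ acts on $H_0(\Y,\cZ')$ through the Noetherian ring $B(\cZ')$. So there is an integer $j_0$ with the following two properties, for every $l$. First, each $y_j$ with $j\ge1$ lies in the $B$-module generated by $y_1,\dots,y_{j_0}$. Second, \eqref{eq.rec} holds for $j>j_0$.

Let $B^\sharp\subseteq C(\Y)$ be the $\Q$-algebra generated by the classes $h_j$ and $y_j$ with $1\le j\le j_0$, for all $l$. We show by induction on $j$ that $\ch_j(g_l)\in B^\sharp$ for all $l$. We may assume that $j>j_0$. By the inductive hypothesis, $B_i\subseteq B^\sharp$ for $i<j$. Hence
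\[y_j\in\sum_{1\le i\le j_0}B_{j-i}\,y_i\subseteq B^\sharp.\]
Since $h_0=0$, the relation \eqref{eq.rec} now gives $h_j\in B^\sharp$.

So $B\subseteq B^\sharp$. The finitely generated algebra $B^\sharp$ is integral over $B$, by Lemma \ref{lem.int}(i). The Artin--Tate lemma shows that $B$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.RR}]
Apply Lemma \ref{lem.dev} to the class of stacks satisfying (B) and (RR). Conditions (D1) and (D2) are Lemmas \ref{lem.basic} and \ref{lem.boot}. For (D3), note that $B([Y/\GL_m])=B([Y/T])$, by (P4). The isomorphism in (RR) for $[Y/T]$ is equivariant for the symmetric group. Taking invariants commutes with $\otimes_A\hA$ and $\otimes_B\hB$, and gives (RR) for $[Y/\GL_m]$.

For a general pair we use Noetherian induction on $\cZ$, which we may take to be reduced. Choose a closed substack $\cZ'\subsetneq\cZ$ with $\cZ-\cZ'$ smooth, and apply Lemmas \ref{lem.pur} and \ref{lem.diff}.
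\end{proof}

\noindent{\bf Proof of Theorem \ref{thm.comp}.}
Write $M=M_n(\X,\cZ)$, $\hH^f=\hH_n^f(\X,\cZ)$ and $B=B(\X)$. By Proposition \ref{prop.RR}, we may identify $M\otimes_A\hA$ with $\hH^f$. In the same way, $M_0(\X)\otimes_A\hA$ is the ring $\hH_0^f(\X)$. If $n<0$, then $M=0$, so $H_n(\X,\cZ)=0$ and there is nothing to prove. Let $n\ge0$ and $j\ge1$.

Put $\Phi=F^j\otimes_A\hA\subseteq\hH^f$. This is an $\hH^f_0(\X)$-submodule, and $J^j\hH^f\subseteq\Phi\subseteq\Fil^j$. Since $F^j$ contains $J^jM$, we have $M/F^j=\hH^f/\Phi$. On the other hand, $\hH^f/(\hH^f\cap\Fil^j)$ is the sum of the motivic cohomology groups of weight less than $j$. So (i) amounts to the equality $\Phi=\hH^f\cap\Fil^j$.

A finite element is a $\hB$-linear combination of finitely many of its own components. It therefore suffices to show that every homogeneous element $h$ of weight $w\ge j$ lies in $\Phi$.

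Since $\hB$ is local and finite over $\hA$, there is $\nu\ge1$ with $\hB_+^{\,\nu}\subseteq J^j\hB$. Put $\mathfrak a=\hB_+^{\,\nu}\hH^f$. Then $J^\nu\hH^f\subseteq\mathfrak a\subseteq\Phi$. Moreover, $\mathfrak a$ is an ideal of $\hH^f$ that is stable under all the $\psi^r$.

The map $M\to\hH^f/J^\nu\hH^f$ is surjective. So after replacing $h$ by a positive integer multiple, we can find $m\in K_n^{\cZ}(\X)$ with $\ch(m)\equiv h$ modulo $\mathfrak a$. If $n=0$, then $m$ has rank zero. On $\hH^f$, the operation $\gamma^w$ is a polynomial in the $\psi^r$ with rational coefficients and no constant term. Hence
\[\ch(\gamma^wm)=\gamma^w\ch(m)\equiv\gamma^w(h)\pmod{\mathfrak a}.\]
As $\gamma^wm\in F^w\subseteq F^j$, we conclude that $\gamma^w(h)\in\Phi$.

By \eqref{eq.gamma}, $\gamma^w(h)=uh$. If $n>0$, then $u=(-1)^{w-1}(w-1)!$. If $n=0$, then $u$ is a polynomial with this constant term in the image of $h$ in $C(\X)$. That image has positive weight and is integral over $B$, so $u^{-1}$ is finite. In both cases $u$ is a unit of $\hH_0^f(\X)$. Therefore $h\in\Phi$, which proves (i).

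By (i), $\bigcap_jF^j$ is the kernel of $\ch$. By (RR), this is the kernel of $M\to M\otimes_A\hA$, whose elements are killed by elements of $1+J$. Conversely, $\ch$ sends $1+I\otimes\Q$ to units. This proves (ii). \qed

\section{\bf Applications and examples}

\noindent{\bf Proof of Corollary \ref{cor.main}.}
Part (i) follows from Theorem \ref{thm.comp} and (P1). For (ii), the motivic cohomology of $[X/G]$ is given by the equivariant higher Chow groups of \cite{EG1}; see \cite{KR}.

For (iii), consider the stacks $\Y$ over $\X$ for which $C(\Y)$ is generated in bounded weights as a module over $B(\X)$. Condition (D1) follows from the proof of Lemma \ref{lem.basic}, and (D3) follows from (P4). Condition (D2) follows from the exact sequence
\[C(\cZ)\to C(\Y)\to C(\Y-\cZ)\to0,\]
which ends in zero because $H_{-1}(\cZ)=0$. So $\X$ lies in this class. Since $B(\X)$ is finitely generated, (iii) follows.

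For (iv), we use the \'etale Chern classes $c_q:K_0(\X)\to H_{et}^{2q}(\X,\F_\ell)$, defined through $K^\lis$. Let $x:BD\to\X$ be a diagonalizable point over $k$, and let $\Lambda$ be the character group of $D$. We claim that the classes $c_q(x^*a)\in\Sym(\Lambda/\ell)$, for $q\ge1$ and $a\in I$, have no common zero in $\operatorname{Hom}(\Lambda,\overline{\F}_\ell)$ other than the origin.

Let $p:\Lambda\to\overline{\F}_\ell$ be a nonzero homomorphism. Replace $D$ by the subgroup with character group $p(\Lambda)$. Then $p$ is injective and $D\ne1$. By Theorem \ref{thm.fin}(i), some $a\in I$ has $x^*a=\sum_\chi n_\chi\chi\ne0$. Since $\sum n_\chi=0$, we have $n_\chi\ne0$ for some nontrivial $\chi$. The total Chern class of $x^*a$, evaluated at $p$, is $\prod_\chi(1+p(\chi)t)^{n_\chi}$. This rational function is not $1$, which proves the claim.

By the claim and Lemma \ref{lem.nil}(ii), finitely many Chern classes generate an algebra $B_\ell$ over which every $H^*_{et}(BD,\F_\ell)$ is finite. Consider the stacks $\Y$ over $\X$ for which $H^*_{et}(\Y,\F_\ell)$ is a finite $B_\ell$-module. Condition (D1) follows from the K\"unneth formula, because $H^*_{et}(U,\F_\ell)$ is finite dimensional and its ideal of positive degree is nilpotent. Condition (D2) follows from the Gysin sequence, since $B_\ell$ is Noetherian. Condition (D3) follows from homotopy invariance and the projective bundle formula. Lemma \ref{lem.dev} completes the proof. \qed

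\medskip
We end with three examples that show the role of the hypotheses.

\begin{example}[Affine stabilizers]\label{eg.ell}
Let $E$ be an elliptic curve over $\mathbb C$. The K-theory of $BE$ is connective, so $H^3_{abs}(BE,\Q(1))=0$. Rational motivic cohomology satisfies \'etale descent, and the spectral sequence of the nerve of $E$ gives $H^3(BE,\Q(1))=\operatorname{Pic}^0(E)\otimes\Q\ne0$. So Theorem \ref{thm.comp} fails for $BE$.
\end{example}

\begin{example}[Smoothness]\label{eg.sing}
Let $X$ be the nodal curve obtained by identifying $0$ and $\infty$ in $\mathbb P^1$. Glue $\mathbb G_m^2\times\mathbb P^1$ over the node by a hyperbolic element $\sigma\in\mathrm{SL}_2(\Z)$, to obtain a torus $\mathcal G$ over $X$. The stack $B\mathcal G$ has affine diagonal.

A perfect complex on $B\mathcal G$ has a finite, $\sigma$-stable set of weights. Hence its only possible weight is the trivial one. So the image of $K_0(B\mathcal G)\to R(\mathbb G_m^2)$ is $\Z$, although every character occurs in a coherent sheaf. Both assertions of Theorem \ref{thm.fin}(i) fail.
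\end{example}

\begin{example}[Separated diagonal]
Let $\mathcal G$ be the \'etale group scheme over $\mathbb A^1_{\mathbb C}$ whose underlying scheme is the line with a doubled origin. Then $B\mathcal G$ is smooth, with stabilizer $\Z/2$ at the origin and trivial stabilizers elsewhere. Its diagonal is not separated.

Pull a perfect complex back to $\mathbb A^1\times B(\Z/2)$. Its sign component is acyclic away from the origin, and so has rank zero. Thus $I$ restricts to zero in $R(\Z/2)$, and the second assertion of Theorem \ref{thm.fin}(i) fails.
\end{example}

\end{document}
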